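\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mbQ}{\mathbb Q}
\newcommand{\mbC}{\mathbb C}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\oG}{\overline{G}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\Sum}[2]{\mathop{{\sum}'}\limits_{k=#1}^{#2}}
\newcommand{\no}[1]{\,{:}#1{:}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\begin{document}

\title[The deep water limit of the quantum ILW hierarchy]{The deep water limit of the quantum ILW hierarchy and the B\"acklund transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

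\begin{abstract}
The double ramification cycles on the moduli spaces of curves define a quantization of the Intermediate Long Wave (ILW) hierarchy. Buryak and Hernandez Rodriguez conjectured that its normalized Hamiltonians $\oG_d^\bullet$ have a deep water limit, given by explicit polynomials in the Nazarov--Sklyanin Hamiltonians of the quantum Benjamin--Ono equation. They proved this for $d\le 3$, and for all $d$ when $i\hbar=1$. We give a short proof of their theorem. The Hamiltonians are characterized by one commutation relation, which for $d\le3$ we solve using the classical B\"acklund transformation and two elementary summations. We also show that the conjecture fails for $d=4$.
\end{abstract}


\maketitle

\section{Introduction}

Intersection numbers with the \emph{double ramification (DR) cycles} on $\oM_{g,n}$ turn any cohomological field theory into an integrable hierarchy~\cite{Bur15a}, and they also quantize this hierarchy~\cite{BR16}. For the total Chern class of the Hodge bundle the result is the \emph{quantum ILW hierarchy}, a family of commuting operators whose coefficients are formal power series in a depth parameter~$\mu$. Quantum ILW Hamiltonians have also been constructed, in a different normalization, from the instanton $R$-matrix, see e.g.~\cite{LV20,PW23}.

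\medskip

As the depth tends to infinity, the classical ILW equation becomes the Benjamin--Ono (BO) equation, whose quantum hierarchy is due to Nazarov and Sklyanin~\cite{NS13}. In~\cite{BHR26}, Buryak and Hernandez Rodriguez introduced linear combinations $\oG_d^\bullet$ of the quantum ILW Hamiltonians and conjectured a formula for their limits as $\mu\to+\infty$. Their main result, Theorem~\ref{theorem:main} below, is that the conjecture holds for $d\le3$, and for all $d$ when $i\hbar=1$.

\medskip

The proof in~\cite{BHR26} is the only one that we know of. For $d\le3$ it has three stages. The top three homogeneous components of $\oG_d^\bullet$ are checked one at a time by commutators. The quadratic component of $\oG_3^\bullet$ is obtained by a long evaluation of double Hodge integrals over DR cycles, based on the splitting formula of~\cite{BSSZ15}. The limits are then compared with the BO Hamiltonians term by term.

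\medskip

Like the first of these stages, our proof rests on a uniqueness property of operators commuting with~$\oG_1^\bullet$, cf.~\cite[Lemma~4.1]{BHR26}, but we apply it to the whole operator. The paper contains the following:
\begin{enumerate}
\item For $i\hbar=1$, uniqueness identifies the generating series of the $\oG_d^\bullet$ with the zero mode of a vertex operator. No Hodge integral has to be evaluated.

\smallskip

\item The classical part of $\oG_d^\bullet$, for all $d$ at once, is given by the B\"acklund transformation of Satsuma, Ablowitz and Kodama~\cite{SAK79}. As $\mu\to+\infty$, this transformation becomes the resolvent equation of the Nazarov--Sklyanin Lax matrix.

\smallskip

\item For $d\le3$, the quantum corrections follow from two summation identities. The comparison with the BO Hamiltonians reduces to a single number.

\smallskip

\item One coefficient of $\oG_4^\bullet$ is a divergent series, so the conjecture is false for $d=4$. This is shown in the last section, which is not used in the proof of the theorem.
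\end{enumerate}
The results that we take from the literature are stated in Sections~\ref{subsection:ILW} and~\ref{subsection:BO}. All of them are used in~\cite{BHR26} as well.

\medskip

\section{The two hierarchies and the main theorem}

Throughout the paper, $\alpha:=i\hbar$ and $\kappa:=\alpha-1$. Our operators act on polynomials in $q_1,q_2,\ldots$. We put $p_0:=0$, and $p_{-a}:=q_a$, $p_a:=\alpha a\frac{\partial}{\partial q_a}$ for $a\ge1$. Colons denote the normal ordering, in which the derivatives stand on the right. We will use the functions
$$
\beta(a):=\frac a2\coth\frac{a\mu}{2},\qquad \omega(a):=\beta(a)-\frac1\mu,\qquad \gamma(a):=\beta(a)+\frac a2=\frac{a}{1-e^{-a\mu}},
$$
and identify them with their Laurent expansions at $\mu=0$. Note that $\beta$ and $\omega$ are even, $\omega(0)=0$, and $\gamma(0)=1/\mu$.

\subsection{Quantum ILW hierarchy}\label{subsection:ILW}

Let $\psi_i$ and $\lambda_j$ be the psi-classes and the Hodge classes on~$\oM_{g,n}$, and let $\Lambda(x):=\sum_j\lambda_jx^j$. Recall that $\lambda_g^2=0$ for $g\ge1$. The class $\DR_g(a_1,\ldots,a_n)\in H^{2g}(\oM_{g,n},\mbQ)$, $\sum a_i=0$, depends polynomially on the $a_i$, see~\cite{Spe26}, and $\DR_g(0,\ldots,0)=(-1)^g\lambda_g$. In the deep water scaling of~\cite{BHR26}, the quantum ILW Hamiltonians are
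$$
\oG'_d:=\sum_{n\ge2,\,g\ge0}\frac{\alpha^g}{n!}\sum_{a_1+\ldots+a_n=0}\left(\int_{\oM_{g,n+1}}\DR_g(0,a_1,\ldots,a_n)\Lambda\left(-\frac{\mu}{\alpha}\right)\Lambda(\mu)\psi_1^d\right)\no{p_{a_1}\cdots p_{a_n}},\quad d\ge0.
$$
By~\cite{BR16}, these operators commute with each other, and
\begin{equation}\label{eq:G1}
\oG_1'=\frac16\sum_{a+b+c=0}\no{p_ap_bp_c}+\kappa\sum_{a\ge1}\omega(a)p_{-a}p_a.
\end{equation}

\subsection{Quantum BO hierarchy}\label{subsection:BO}

The Nazarov--Sklyanin Hamiltonians are
$$
I^{(k)}:=\sum_{i_1,\ldots,i_k\ge1}p_{-i_1}L_{i_1i_2}\cdots L_{i_{k-1}i_k}p_{i_k},\qquad L_{ij}:=p_{i-j}+\kappa\,i\,\delta_{ij},\qquad k\ge1.
$$
By~\cite[Section~6]{NS13}, they commute with each other, and for $\alpha=1$ we have
\begin{equation}\label{eq:NS}
\Big(1-\sum_{k\ge1}I^{(k)}z^{k+1}\Big)s_\lambda=(1+lz)\prod_{i=1}^l\frac{1-(\lambda_i-i+1)z}{1-(\lambda_i-i)z}\,s_\lambda.
\end{equation}
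Here $s_\lambda$ is the Schur function of a partition $\lambda$ of length $l$, written in the power sums $q_a$.

\subsection{The theorem}

Following~\cite{BHR26}, define the \emph{normalized Hamiltonians} $\oG_d^\bullet$ by
$$
\sum_{d\ge0}\oG_d^\bullet z^d:=\frac{1}{A(z)}\sum_{d\ge0}\oG_d'z^d,\qquad A(z):=1+\sum_{g\ge1}\sum_{j,k=1}^g(-\alpha)^j\mu^{2g-j-k}z^{j+k}\int_{\oM_{g,1}}\lambda_g\lambda_{g-j}\lambda_{g-k}\psi_1^{j+k-2}.
$$
Define also operators $K_d$ by
\begin{equation}\label{eq:K}
\sum_{d\ge0}(d+1)!\,K_dz^{d+2}:=-\log\Big(1-\sum_{k\ge1}I^{(k)}z^{k+1}\Big).
\end{equation}
Thus $K_0=I^{(1)}$, $2K_1=I^{(2)}$, $6K_2=I^{(3)}+\frac12(I^{(1)})^2$ and $24K_3=I^{(4)}+I^{(1)}I^{(2)}$.

\begin{conjecture}[\cite{BHR26}]\label{conjecture}
Let $d\ge0$.
\begin{enumerate}
\item The coefficient of each monomial $\alpha^j\no{p_{a_1}\cdots p_{a_n}}$ in $\oG_d^\bullet$ is the Taylor series of a function from $\mbQ(\mu,e^\mu)$ that has a finite limit as $\mu\to+\infty$.
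\item The resulting limit $\oG_d^{\lim}$ of $\oG_d^\bullet$ is equal to $K_d$.
\end{enumerate}
\end{conjecture}

\begin{theorem}[\cite{BHR26}]\label{theorem:main}
Both parts of Conjecture~\ref{conjecture} hold for $d\le3$. After the substitution $\alpha=1$, they hold for all $d$.
\end{theorem}

\medskip

\section{A characterization of the operators $\oG_d^\bullet$}

A \emph{symbol} is a finite collection $f=(f_n)_{n\ge2}$, where the component $f_n$ of \emph{degree} $n$ is a symmetric function of integers $a_1,\ldots,a_n$ with zero sum. We write $f_2(a)$ for $f_2(a,-a)$ and put
$$
\widehat f:=\sum_{n\ge2}\frac1{n!}\sum_{a_1+\ldots+a_n=0}f_n(a_1,\ldots,a_n)\no{p_{a_1}\cdots p_{a_n}}.
$$
A symbol is \emph{local} if $f_n\in\mbQ[\alpha,a_1,\ldots,a_n]((\mu))$ for all $n$. A local symbol is determined by its values at nonzero $a_i$, and hence by the operator $\widehat f$.

\begin{lemma}\label{lemma:normalization}
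The operator $\oG_d^\bullet$ has a local symbol $f$ with $f_n(0)=\delta_{n,d+2}$.
\end{lemma}
\begin{proof}
For dimension reasons, the component of degree $n$ of $\oG'_d$ involves only the terms $(-1)^g(-\alpha)^j\mu^{2g-j-k}\lambda_{g-j}\lambda_{g-k}$ of $\alpha^g\Lambda(-\mu/\alpha)\Lambda(\mu)$ with $j+k=d+2-n$. So it is local by the polynomiality of the DR cycle. At $a=0$ the DR cycle is $(-1)^g\lambda_g$, which for $g\ge1$ kills the terms with $jk=0$. By the string equation, the value at $a=0$ is therefore the coefficient of $z^{d+2-n}$ in $A(z)$. It remains to divide by $A(z)$.
\end{proof}

For integers $b<c$, let $\Sum{b}{c}$ be the sum in which the two end terms have weight $\frac12$, and extend it antisymmetrically to all $b,c$. These sums behave like $\int_b^c$ under translation, reflection and concatenation, and they take polynomials to polynomials. We have $\Sum{0}{a}k(a-k)=\frac{a^3-a}{6}$.

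For a symbol $f$ and $n\ge3$, put
\begin{align*}
(Jf_{n-1})(a_1,\ldots,a_n)&:=\sum_{i<j}(a_i+a_j)f_{n-1}(a_i+a_j,\ldots),\\
(Yf_{n+1})(a_1,\ldots,a_n)&:=\frac12\sum_i\Sum{0}{a_i}k(a_i-k)f_{n+1}(k,a_i-k,\ldots),
\end{align*}
where the dots stand for the remaining arguments, and
$$
(Xf)_n:=Jf_{n-1}+\kappa Qf_n,\qquad (Yf)_n:=Yf_{n+1},\qquad Q:=\sum_ia_i\omega(a_i).
$$
We consider $Xf$ and $Yf$ only in degrees $n\ge3$. In these degrees, by~\eqref{eq:G1} and Wick's theorem,
\begin{equation}\label{eq:Wick}
[\widehat f,\oG_1']\quad\text{has the symbol}\quad\alpha Xf+\alpha^2Yf.
\end{equation}
Indeed, single contractions give $\alpha$ times the derivation $p_a\mapsto\frac a2\sum_kp_kp_{a-k}+\kappa a\omega(a)p_a$. Double contractions give $\frac{\alpha^2}2\sum_{k,l\ge1}kl\,(p_{k+l}\partial_{p_k}\partial_{p_l}-p_{-k-l}\partial_{p_{-k}}\partial_{p_{-l}})$. There are no triple contractions, because three indices of the same sign cannot add up to zero.

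\medskip

Let $u:=\sum_ap_aw^a$ with commuting $p_a$, let $D:=w\frac{\partial}{\partial w}$, and let $u_k:=D^ku$. For a polynomial $P$ in the $u_k$, we denote by $\int P$ the local symbol of its coefficient of $w^0$. The next lemma is well known, see~\cite{LZ06} and~\cite[Lemma~2.4]{Bur15b}.

\begin{lemma}\label{lemma:kernel}
Let $h$ be a symmetric polynomial on the hyperplane $a_1+\ldots+a_n=0$, $n\ge2$. If $h(0)=0$ and $Jh=0$, then $h=0$.
\end{lemma}
\begin{proof}
Write $\sum h(a_1,\ldots,a_{n-1},-\sum_{i<n}a_i)\prod_{i<n}p_{a_i}w^{a_i}$ as a polynomial $P$ in the $u_k$. It does not contain the monomial $u^{n-1}$, since $h(0)=0$. After the elimination of $a_{n+1}$, the equation $Jh=0$ reads
$$
\sum_{k\ge0}\left(D^k(uu_1)-uu_{k+1}\right)\frac{\partial P}{\partial u_k}=0,
$$
where the second term comes from the pairs $(i,n+1)$. The bracket equals $0$ for $k=0$, $u_1^2$ for $k=1$, and $(k+1)u_1u_k$ plus terms without $u_1$ for $k\ge2$. Suppose that $P\ne0$ has degree $r$ in~$u_1$. The terms with $u_1^{r+1}$ on the left are obtained by multiplying each monomial $u_1^r\prod_{k\ne1}u_k^{m_k}$ of $P$ by $u_1$ and by the positive number $r+\sum_{k\ge2}(k+1)m_k$. They cannot cancel, which is a contradiction.
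\end{proof}

\begin{proposition}\label{proposition:characterization}
The symbol of $\oG_d^\bullet$ is the only local symbol $f$ such that
$$
(X+\alpha Y)f=0,\qquad f_n(0)=\delta_{n,d+2}.
$$
The same is true after the substitution $\alpha=1$ or $\alpha=0$.
\end{proposition}
\begin{proof}
This symbol is a solution by~\eqref{eq:Wick} and Lemma~\ref{lemma:normalization}. The top component of the difference of two solutions vanishes at $0$ and is killed by $J$. Apply Lemma~\ref{lemma:kernel} to each of its coefficients.
\end{proof}

\medskip

\section{Proof of the theorem for $\alpha=1$}\label{section:alpha1}

Let $\alpha=1$, and let $E(z)-1$ be the series of operators with the symbol $f_n=\prod_{i=1}^n\frac{e^{a_iz}-1}{a_i}$, $n\ge2$. The series $E(z)$ is the zero mode of a vertex operator, familiar from the quantum Hopf hierarchy~\cite{Eli07,Dub16}. Its eigenvalues are well known, see e.g.~\cite[Section~3]{LT01}:
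\begin{equation}\label{eq:E}
E(z)s_\lambda=\Big(e^{-lz}+\sum_{i=1}^l\big(e^{(\lambda_i-i+1)z}-e^{(\lambda_i-i)z}\big)\Big)s_\lambda.
\end{equation}
We recall the proof. Put $t:=e^z$ and $q_a=x_1^a+\ldots+x_N^a$ with $N$ large. For a polynomial $\varphi$ in the $q_a$, the value $E(z)\varphi$ is the sum of the residues of
$$
\prod_{i=1}^N\frac{w-x_i/t}{w-x_i}\cdot\varphi\big|_{q_a\mapsto q_a+(t^a-1)w^a}\,\frac{dw}{w}
$$
at $w=0,x_1,\ldots,x_N$. This gives $E(z)\varphi=t^{-N}\big(\varphi+(t-1)V^{-1}\sum_i(V\varphi)|_{x_i\mapsto tx_i}\big)$, where $V:=\prod_{i<j}(x_i-x_j)$. Since $Vs_\lambda=\det(x_i^{\lambda_j+N-j})$, formula~\eqref{eq:E} follows.

\medskip

By~\eqref{eq:E}, the coefficients of $E(z)$ commute. The coefficient of $z^3$ is $\oG'_1$, because $\kappa=0$. The coefficient of $z^{d+2}$ has a local symbol with the values $\delta_{n,d+2}$ at $0$. By Proposition~\ref{proposition:characterization},
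$$
E(z)=1+\sum_{d\ge0}\oG_d^\bullet z^{d+2}.
$$
In particular, $\oG_d^\bullet$ does not depend on $\mu$. As in~\cite{BHR26}, we finish by comparing eigenvalues. By~\eqref{eq:E} and~\eqref{eq:NS}, both $\oG_d^\bullet$ and $K_d$ multiply $s_\lambda$ by
$$
\frac{1}{(d+2)!}\Big((-l)^{d+2}+\sum_{i=1}^l\big((\lambda_i-i+1)^{d+2}-(\lambda_i-i)^{d+2}\big)\Big).
$$
This proves the theorem for $\alpha=1$.

\medskip

\section{Classical terms of the operators $\oG_d^\bullet$}

Consider the operators $\sB:=\beta(D)$, $\Omega:=\omega(D)$ and $\Gamma:=\gamma(D)=\sB+\frac D2$ on $\mbQ[\kappa,u_0,u_1,\ldots]((\mu))$. The equation
\begin{equation}\label{eq:Backlund}
e^{-W}=1-z(u+\kappa\Gamma W)
\end{equation}
recursively determines a series $W=\sum_{m\ge1}W_mz^m$. This is the B\"acklund transformation of~\cite{SAK79}. The deep water limit of the conservation laws that it produces is studied in~\cite{CLO24}. The last step in the proof below is a Wiener--Hopf factorization, a tool applied to the Nazarov--Sklyanin operators in~\cite{Mol15}. For $I\subset\{1,\ldots,n\}$, let $a_I:=\sum_{i\in I}a_i$.

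\begin{proposition}\label{proposition:classical}
For every $d\ge0$ there is a local symbol $C_d$ with the following properties.
\begin{enumerate}
\item $XC_d=0$ and $(C_d)_n(0)=\delta_{n,d+2}$.

\smallskip

\item The component $(C_d)_n$ is a homogeneous polynomial of degree $d+2-n$ over $\mbQ$ in the quantities $\kappa\gamma(a_I)$. The top component is $(C_d)_{d+2}=1$, and for $d\ge1$
\begin{equation}\label{eq:subleading}
(C_d)_{d+1}=\kappa\sum_{j=1}^d\frac1j\binom{d+1}{j}^{-1}\sum_{|I|=j}\omega(a_I).
\end{equation}

\item If the $p_a$ are treated as commuting variables and $\kappa$ as a parameter, then $\widehat{C_d}\to K_d$ as $\mu\to+\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{1}. We first show that $X\int W=0$. Put $U:=u-\frac1z$ and $\rho:=\frac1ze^{-W}$, so that~\eqref{eq:Backlund} becomes $U=-\rho-\kappa\Gamma W$. Let $\partial_t$ be the derivation that commutes with $D$ and satisfies
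$$
\partial_tU=U\,DU+\kappa D\sB U.
$$
Up to a multiple of $D$, this is the derivation $u\mapsto u\,Du+\kappa D\Omega u$ that induces $X$. So $X\int W=\int\partial_tW$. We claim that $\partial_tW$ is equal to
$$
N:=U\,DW+\kappa D\sB W+\frac\kappa2(DW)^2=D\rho+\kappa D\sB W-\kappa\,\sB W\cdot DW.
$$
The identity $\gamma(a+b)\big(a\beta(b)+b\beta(a)\big)=(a+b)\gamma(a)\gamma(b)$ gives $\Gamma(\sB W\cdot DW)=\Gamma W\cdot D\Gamma W$. From the first and the second expression for $N$, respectively, we get
$$
\rho N=-U\,D\rho+\kappa\rho\,D\Gamma W+\frac\kappa2D^2\rho,\qquad
\Gamma N=D\Gamma\rho+\kappa D\sB\Gamma W-\kappa\,\Gamma W\cdot D\Gamma W.
$$
Hence $(\rho-\kappa\Gamma)N=U\,DU+\kappa D\sB U=(\rho-\kappa\Gamma)\partial_tW$. The operator $\rho-\kappa\Gamma=\frac1z(1+O(z))$ is invertible, which proves the claim. Finally $\int N=0$, because $a\beta(a)$ is odd.

By~\eqref{eq:Backlund}, $W_m=\frac{u^m}{m}+\ldots$ is a rational linear combination of expressions built by multiplication from $n$ letters $u$ and $m-n$ operators $\kappa\Gamma$, where $1\le n\le m$. So $(\int W_m)_n$ is a homogeneous polynomial of degree $m-n$ in the $\kappa\gamma(a_I)$, and its value at $0$ is a rational multiple of $(\kappa/\mu)^{m-n}$. By triangularity, there are numbers $c_{d,j}\in\mbQ$ such that
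\begin{equation}\label{eq:Cd}
C_d:=\frac1{(d+1)!}\int W_{d+2}+\sum_{j=1}^dc_{d,j}\Big(\frac\kappa\mu\Big)^j\int W_{d+2-j}
\end{equation}
satisfies Part~1.

\medskip

\emph{2}. Since $\frac1\mu=\gamma(a_\emptyset)$, only~\eqref{eq:subleading} needs a proof. With $\varphi(u):=-\log(1-zu)$, we have
\begin{equation}\label{eq:expansion}
W=\varphi+\kappa\varphi'\,\Gamma\varphi+\kappa^2\Big(\varphi'\,\Gamma(\varphi'\,\Gamma\varphi)+\frac12\varphi''(\Gamma\varphi)^2\Big)+O(\kappa^3).
\end{equation}
The coefficient of $\kappa$ in $W_{d+2}$ is thus $\sum_{j=1}^{d+1}\frac1ju^{d+1-j}\Gamma(u^j)$. The symbol $\frac1{(d+1)!}\int u^{d+1-j}\Gamma(u^j)$ is the average of $\omega(a_I)+\frac{a_I}2+\frac1\mu$ over the subsets with $|I|=j$. The second term averages to zero, and the third is removed by the normalization~\eqref{eq:Cd}.

\medskip

\emph{3}. As $\mu\to+\infty$, we have $\gamma(a)\to\max(a,0)$ for all $a\in\mbZ$, and the sum over $j$ in~\eqref{eq:Cd} tends to zero. We may assume that only finitely many $p_a$ are nonzero. Split the limit of $W$ as $W^-+W^0+W^+$ according to the sign of the exponent of $w$, and put $\Psi:=e^{W^+}=1+\sum_{i\ge1}\Psi_iw^i$. The term $\Gamma W$ becomes $DW^+$, so multiplying~\eqref{eq:Backlund} by $\Psi$ gives
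$$
e^{-W^0-W^-}=\Psi-z(u+\kappa D)\Psi.
$$
The coefficients of $w^i$, $i\ge1$, say that $\Psi_i=zp_i+z\sum_{j\ge1}L_{ij}\Psi_j$. The coefficient of $w^0$ then says that
$$
e^{-W^0}=1-z\sum_{i\ge1}p_{-i}\Psi_i=1-\sum_{k\ge1}I^{(k)}z^{k+1}.
$$
In view of~\eqref{eq:K}, this is the required statement.
\end{proof}

\medskip

\section{Proof of the theorem for $d\le3$}

\subsection{Quantum corrections}

Introduce local symbols $\sigma_n$ of degree $n$ and $\eta$ of degree $2$ by
$$
\sigma_n:=\frac1{24}\sum_{i=1}^na_i^2,\qquad \eta(a):=\frac{5a^2+1}{72}\,\omega(a)+\frac16\Sum{0}{a}(a-k)\omega(k).
$$
Both appear in the formulas of~\cite{BHR26}, where $\eta$ is the outcome of the computation of Hodge integrals.

\begin{proposition}\label{proposition:corrections}
The symbols of $\oG_0^\bullet$, $\oG_1^\bullet$, $\oG_2^\bullet$, $\oG_3^\bullet$ are
$$
C_0,\qquad C_1,\qquad C_2+\alpha\sigma_2,\qquad C_3+\alpha\sigma_3+\alpha\kappa\eta.
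$$
\end{proposition}
\begin{proof}
We apply Proposition~\ref{proposition:characterization}. The corrections vanish at $0$, we have $XC_d=0$, and $Y$ involves only components of degree at least $4$. So there is nothing to check for $d\le1$, and for $d=2,3$ we need the two identities
\begin{equation}\label{eq:two identities}
J\sigma_d+Y1=0,\qquad J\eta+Q\sigma_3+YF=0.
\end{equation}
Here $1=(C_d)_{d+2}$ and $\kappa F=(C_3)_4$, so that $F=\frac13\sum_{i=1}^4\omega(a_i)+\frac16\sum_{i=2}^4\omega(a_1+a_i)$ by~\eqref{eq:subleading}.

The first identity follows from $\sum a_i=0$:
$$
Y1=\frac1{12}\sum_ia_i^3,\qquad J\sigma_d=\frac1{12}\sum_{i<j}(a_i+a_j)a_ia_j=-\frac1{12}\sum_ia_i^3.
$$

In the second identity, call the arguments $a,b,c$. By the symmetry $k\leftrightarrow a-k$, the contribution of $a$ to $YF$ is
$$
\frac{a^3-a}{72}\big(\omega(a)+2\omega(b)+2\omega(c)\big)+\frac13\Sum{0}{a}k(a-k)\omega(k)+\frac16\Sum{0}{a}k(a-k)\omega(k+b).
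$$
In the last sum, $k+b$ runs from $b$ to $-c$. Cutting this range at $0$, we obtain
$$
\Sum{0}{a}k(a-k)\omega(k+b)=\Sum{0}{b}(k-b)(k+c)\omega(k)+\Sum{0}{c}(k-c)(k+b)\omega(k).
$$
Now add the contributions of $a$, $b$, $c$ and the term $Q\sigma_3$. In the sums from $0$ to $a$, the total coefficient of $\omega(k)$ is
$$
\frac{k(a-k)}3+\frac{(k-a)(2k+b+c)}6=\frac{a(a-k)}6.
$$
Outside the sums, since $a^3+b^3+c^3=3abc$, the coefficient of $\omega(a)$ is
$$
\frac{a^3-a+2(b^3-b)+2(c^3-c)}{72}+\frac{a(a^2+b^2+c^2)}{24}=\frac{5a^3+a}{72}.
$$
Therefore $YF+Q\sigma_3=a\eta(a)+b\eta(b)+c\eta(c)=-J\eta$.
\end{proof}

For each $k\in\mbZ$, the functions $\gamma(k)$ and $\omega(k)$ belong to $\mbQ(\mu,e^\mu)$ and have finite limits. The values of the four symbols are polynomials in these functions and $\alpha$. This proves Part~1 of the conjecture for $d\le3$.

\subsection{Comparison with the BO Hamiltonians}

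For a moment, regard $\kappa$ and $\alpha$ as independent variables in~\eqref{eq:K} and in Proposition~\ref{proposition:corrections}. Give weight $1$ to $p_a$ and $\kappa$, and weight $2$ to $\alpha$. The relation $[p_a,p_{-a}]=\alpha a$ is homogeneous, so for $d\le3$ the normally ordered form of $\oG_d^{\lim}-K_d$ has weight $d+2$. It is divisible by $\alpha$, by Part~3 of Proposition~\ref{proposition:classical}. It has no constant or linear terms in the $p_a$, because the operator kills $1$ and the indices in each monomial add up to zero. Hence
$$
\oG_0^{\lim}=K_0,\qquad \oG_1^{\lim}=K_1,\qquad \oG_2^{\lim}-K_2=\alpha\,\widehat{e_2},\qquad \oG_3^{\lim}-K_3=\alpha\,\widehat{e_3}+\alpha\kappa\,\widehat{e},
$$
where $e_2,e_3,e$ are $\mbQ$-valued symbols of degrees $2,3,2$.

Return to $\kappa=\alpha-1$. The case $\alpha=1$, proved in Section~\ref{section:alpha1}, gives $\widehat{e_2}=\widehat{e_3}=0$. So $\widehat e$ commutes with $\oG_1^{\lim}=K_1$. The cubic part of this commutator gives $(a+b)e(a+b)=ae(a)+be(b)$ for $a,b\ge1$, so $e(a)=e(1)$ for all $a\ge1$.

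To find $e(1)$, we act on $q_1$. From $I^{(k)}q_1=\alpha\kappa^{k-1}q_1$ we see that the coefficient of $p_{-1}p_1$ in $K_3=\frac1{24}(I^{(4)}+I^{(1)}I^{(2)})$ is $\frac1{24}(\kappa^3+\alpha\kappa)$. On the other hand, $\eta(1)=\frac{\omega(1)}{12}\to\frac1{24}$. Comparing the coefficients of $\alpha\kappa$, we get $e(1)=0$. This completes the proof of Theorem~\ref{theorem:main}.

\medskip

\section{The operator $\oG_4^\bullet$}

\begin{proposition}
The coefficient of $\alpha\,p_{-1}p_1$ in $\oG_4^\bullet$ differs by a convergent Laurent series from
$$
-\frac1{12}\sum_{g\ge0}\frac{B_{2g}B_{2g+2}}{(2g)!}\mu^{2g-2},
$$
where $B_{2g}$ are the Bernoulli numbers. In particular, its radius of convergence is zero, and Part~1 of Conjecture~\ref{conjecture} fails for $d=4$.
\end{proposition}
\begin{proof}
By Propositions~\ref{proposition:characterization} and~\ref{proposition:classical}, the symbol of $\oG_4^\bullet$ is $C_4+\alpha h+O(\alpha^2)$, where $h$ is local, independent of $\alpha$, and vanishes at $0$. From now on we set $\kappa=-1$. Then $Xh=-YC_4$.

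Call an element of $\mbQ[a_1,\ldots,a_n]((\mu))$ \emph{convergent} if on each bounded subset of $\mbC^n$ it converges uniformly for small $\mu\ne0$. This property is preserved by products, affine substitutions, and differentiation and integration in the $a_i$. We write $\equiv$ for equality modulo convergent series. The symbols $C_d$ are convergent, so we have to find $h_2(1)$ up to $\equiv$.

\medskip

\emph{Step 1}. Let $Z$ be the linear functional on polynomials in $k$ given by $Z[k^m]:=\zeta(-m)$. We apply it to series coefficientwise. From $Z[e^{tk}]=\frac{e^t}{1-e^t}+\frac1t$ we get an identity of polynomials in $a$:
\begin{equation}\label{eq:shift}
Z[P(k)-P(k+a)]=\sum_{k=1}^aP(k)-\int_0^aP(k)\,dk.
\end{equation}
Put $(\Delta f)_n:=\frac12Z[kf_{n+2}(k,-k,a_1,\ldots,a_n)]$ for $n\ge2$. This contraction is the logarithm of the operator $\mathcal B$ of van Ittersum and Ruzza~\cite{vIR24}. In $\Delta Xf-X\Delta f$, only the terms of $J$ that merge some $a_i$ with $\pm k$ survive. They add up to $\frac12\sum_iZ[P_i(k)-P_i(k+a_i)]$, where $P_i(k):=k(a_i-k)f_{n+1}(k,a_i-k,\ldots)$. By~\eqref{eq:shift}, $\Delta X-X\Delta=Y-\widetilde Y$, where $\widetilde Y$ is defined like $Y$ with integrals in place of sums. Consequently, the symbol
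$$
r:=h-\Delta C_4+\sum_{n=2}^4c_nC_{n-2},\qquad c_n:=(\Delta C_4)_n(0),
$$
vanishes at $0$, and $Xr=-\widetilde YC_4$ is convergent.

\medskip

\emph{Step 2}. We show that $r_2$ is convergent. By Lemma~\ref{lemma:kernel} and the equality $\widetilde Y1=Y1$, we have $r_n=0$ for $n\ge5$ and $r_4=\sigma_4$. So $Jr_3$ is convergent. Any local symbol $v$ of degree $2$ with $v(0)=0$ satisfies
\begin{equation}\label{eq:derivative}
\frac{d}{da}\big(av(a)\big)=\frac{\partial}{\partial c}(Jv)(a,-a-c,c)\Big|_{c=0}.
\end{equation}
For $v(a):=r_3(a,-a,0)$ we have $(Jv)(a,b,c)=(Jr_3)(a,b,c,0)$, so $v$ is convergent by~\eqref{eq:derivative}. Next, $Jr_2\equiv Qr_3$, and $Q$ vanishes at $c=0$. Thus $r_3$ enters the right-hand side of~\eqref{eq:derivative} for $r_2$ only through $v$, and $r_2$ is convergent.

\medskip

\emph{Step 3}. Write $\omega_k:=\omega(k)$, $\beta_k:=\beta(k)$, and
$$
\Phi(k,a):=(C_4)_4(k,-k,a,-a),\qquad S:=Z[k\beta_k]=-\sum_{g\ge0}\frac{B_{2g}B_{2g+2}}{(2g)!\,(2g+2)}\mu^{2g-1}.
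$$
We have $c_4\in\mbQ$. By~\eqref{eq:subleading}, $(C_1)_2(1)=-\omega_1$ and $(C_4)_5(k,-k,0,0,0)=-\omega_k$, so $c_3\equiv-\frac S2$. Step~2 now gives
\begin{equation}\label{eq:h}
h_2(1)\equiv\frac12Z\big[k\big(\Phi(k,1)-\Phi(k,0)\big)\big]-\frac{\omega_1S}2.
\end{equation}
Substitute $\Gamma=\Omega+\frac D2+\frac1\mu$ in~\eqref{eq:expansion}. Since $\Omega$ is self-adjoint and kills constants, the part of $(\int W_6)_4$ that is quadratic in $\Omega$ is
$$
\sum_{i,l\ge1,\ i+l\le4}\Big(\frac1l+\frac{5-i-l}{2il}\Big)\int u^{4-i-l}\,\Omega(u^i)\,\Omega(u^l)=\sum_{i,l\ge1,\ i+l\le4}\frac5{2il}\int u^{4-i-l}\,\Omega(u^i)\,\Omega(u^l).
$$
Evaluating at $(k,-k,a,-a)$ and dividing by $5!$, we find
$$
24\Phi=6\omega_k^2+6\omega_a^2+8\omega_k\omega_a+2(\omega_k+\omega_a)(\omega_{k+a}+\omega_{k-a})+\omega_{k+a}^2+\omega_{k-a}^2+R.
$$
Since $\Phi$ is even in $k$ and in $a$, the remainder $R$ is a rational linear combination of $k^2$, $a^2$, $\mu^{-2}$, $\omega_k/\mu$, $\omega_a/\mu$ and $(\omega_{k+a}+\omega_{k-a})/\mu$.

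Let $\delta P(k):=P(k+1)-2P(k)+P(k-1)$. If $P$ is convergent, then $Z[P(k+1)]\equiv Z[P(k)]$ by~\eqref{eq:shift}, and so $Z[k\,\delta P]\equiv0$. Up to such terms $\delta P$ and convergent terms independent of $k$, the difference $24(\Phi(k,1)-\Phi(k,0))$ equals $12\omega_1\beta_k+2\beta_k\delta\beta_k$. The identities
$$
\beta_k\beta_{k+1}=\frac{k(k+1)}4+\beta_1\big((k+1)\beta_k-k\beta_{k+1}\big),\qquad\beta_k^2=\frac{k^2}4-\frac{\partial\beta_k}{\partial\mu}
$$
give, after shifts of $k$,
$$
Z[k\beta_k\delta\beta_k]\equiv Z\big[(2k+1)\beta_k\beta_{k+1}-2k\beta_k^2\big]\equiv6\beta_1S+2\frac{dS}{d\mu}.
$$
Substituting in~\eqref{eq:h}, we obtain
$$
h_2(1)\equiv\frac{\beta_1-\omega_1}{4}S+\frac1{12}\frac{dS}{d\mu}=\frac1{12}\Big(\frac3\mu+\frac{d}{d\mu}\Big)S,
$$
which is the series in the statement. It diverges, because $|B_{2g}|\ge(2g)!/(2\pi)^{2g}$.
\end{proof}

\medskip

\end{document}
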